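# The quantum Markov limit in arbitrary multiplicity: a sharp two-boson criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouten, Gohm, Gough and Nurdin proved that Hamiltonian dynamics with emission, absorption and scattering converges strongly to a Hudson–Parthasarathy evolution, for one noise channel and bounded coefficients. They suggested that their method would extend to many channels. We show that the unrestricted extension is false, already for two channels and a three-level system. The obstruction is a zero-energy bound state of two bosons. We prove convergence in arbitrary multiplicity under an explicit non-resonance condition, and show that this condition is sharp. We also treat unbounded coefficients, where strong convergence holds exactly when the limit does not explode. For one channel we obtain the optimal rate $k^{-1/2}$.

## 1. Setting and results

### 1.1 The model

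Let $\mathfrak h$ (the system) and $\mathfrak k$ (the channels) be separable Hilbert spaces, and put
$$\mathcal H=\mathfrak h\otimes\Gamma(L^2(\mathbb R;\mathfrak k))=\bigoplus_{m\ge0}\mathcal H_m .$$
We write $N$ for the number operator, $\Omega$ for the vacuum, $e(f)$ for exponential vectors and $W(f)$ for Weyl operators. Inner products are linear in the second argument. Test functions lie in the algebraic tensor product $\mathcal T=C_c^\infty(\mathbb R)\odot\mathfrak k$. Put $\phi_t=\phi(\cdot+t)$. The second quantization of this shift is $\Theta_t=e^{-itP}$, where $P=d\Gamma(i\partial)$.

Fix an orthonormal basis $(e_j)$ of $\mathfrak k$. Repeated channel indices are summed. For scalar $\phi$, let $a(\phi)$ be the column of annihilators $a_j(\phi)=a(\phi\otimes e_j)$, and let $a^*(\phi)$ be the adjoint row. In every multiplicity,
$$\|a(\phi)\Psi\|\le\|\phi\|_2\,\|N^{1/2}\Psi\|.$$
For $f\in\mathcal T$ we write $\langle\phi,f\rangle=\int\bar\phi f\in\mathfrak k$.

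Throughout, $g$ is a complex function with
$$g\in L^2(\mathbb R),\qquad \int(1+x^2)|g(x)|\,dx<\infty,\qquad\int g=1 .$$
Put $g^{(k)}(x)=kg(kx)$ for $k\ge1$. We study
$$H_k=P+a^*(g^{(k)})\,E\,a(g^{(k)})+a^*(g^{(k)})B+B^\dagger a(g^{(k)})+C .$$
Here $E=(E_{jl})$ is symmetric in $\mathfrak h\otimes\mathfrak k$, $B=(B_j)$ maps $\mathfrak h$ to $\mathfrak h\otimes\mathfrak k$, and $C$ is symmetric in $\mathfrak h$. These are the operators $E_{11},E_{10},E_{00}$ of [BGGN].

The coefficients have a common dense domain $\mathcal D\subset\mathfrak h$. Initially $H_k$ is defined on the span $\mathcal C$ of the symmetrizations of vectors $\phi\otimes\xi$, where $m\geq 0$, $\xi\in\mathcal D\otimes\mathfrak k^{\otimes m}$, and $\phi,(\partial_1+\dots+\partial_m)\phi\in L^2(\mathbb R^m)$.

Define
$$\rho(s)=\langle g,g_s\rangle,\qquad q(s)=\int_s^\infty\rho,\qquad\kappa=q(0),\qquad\nu=\int_0^\infty q(s)g_s\,ds .$$
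Then $\int(1+s^2)|\rho|<\infty$ and $\kappa+\bar\kappa=1$. The limit coefficients are
$$M=1+i\kappa E,\qquad S=M^{-1}(1-i\bar\kappa E),\qquad L=-iM^{-1}B,\qquad K=-iC-i\kappa B^\dagger L .$$

We assume one of the following hypotheses.

**(B)** The operators $E,B,C$ are bounded and $\mathcal D=\mathfrak h$. The dimension of $\mathfrak k$ is arbitrary.

**(U)** The space $\mathfrak k$ is finite dimensional and $g$ has compact support. The entries of $E,B,B^\dagger,C$ may be unbounded, but preserve $\mathcal D$. Both $1+i\kappa E$ and $1-i\bar\kappa E$ map $\mathcal D\otimes\mathfrak k$ onto itself. Each $H_k$ is essentially self-adjoint on $\mathcal C$, and the closure of $K$ generates a contraction semigroup.

Under (B), essential self-adjointness is automatic (Lemma 5). We keep the name $H_k$ for the closure and put $U_k(t)=e^{-itH_k}$.

In both cases $S$ is unitary, $K+K^\dagger=-L^\dagger L$, and $L^\dagger S=iB^\dagger M^{-1}$. The expected limit is $U(t)=\Theta_tV(t,0)$, where $V$ solves the Hudson–Parthasarathy equation
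$$dV=\big(K\,dt+L_j\,dA_j^\dagger-(L^\dagger S)_j\,dA_j+(S-1)_{jl}\,d\Lambda_{jl}\big)V,\qquad V(s,s)=1.\tag{1}$$
Under (B) this equation has a unique unitary solution [HP; Pa, §27].

We use its backward weak form, which also makes sense under (U). For $y,z\in\mathfrak k$ put
$$G(y,z)=K+\langle y|L-L^\dagger S|z\rangle+\langle y|(S-1)|z\rangle .$$
The backward equation is
$$\langle v\,e(h),(V(t,s)-1)\,u\,e(f)\rangle=\int_s^t\langle v\,e(h),V(t,r)\,G(h(r),f(r))u\;e(f)\rangle\,dr\tag{2}$$
for $u\in\mathcal D$, $v\in\mathfrak h$ and $f,h\in\mathcal T$.

Under (B), the matrix elements of the solution of (1) are $e^{\langle h,f\rangle}\langle v,T(t,s)u\rangle$, where $T$ is the propagator generated by $G(h(r),f(r))$. Hence that solution satisfies (2).

### 1.2 Previously known results

- Bouten, Gohm, Gough and Nurdin [BGGN] prove strong, locally uniform convergence $U_k\to U$ for one channel, bounded coefficients and $0\le g\in C_c^\infty$. They state no rate. They assume a domain of essential self-adjointness and leave its identification open. They report a comparable result of von Waldenfels [vW].
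- Chebotarev [Ch] proves strong resolvent convergence for commuting coefficients.
- Gough [G1, G2] proves convergence of matrix elements for finitely many channels and bounded coefficients with small $E$. For one channel and $g\geq 0$ the smallness condition is $\|E\|<2$.
- For $E=0$, Accardi, Frigerio and Lu [AFL] prove convergence of matrix elements. Dereziński and De Roeck [DD] prove strong convergence for finite-dimensional systems.
- Gough and van Handel [GvH] and Bouten, van Handel and Silberfarb [BvHS] treat adiabatic elimination, where the pre-limit dynamics is itself a quantum stochastic equation. The second paper allows unbounded coefficients.
- Reese [Re] proves convergence of $n$-point functions with an unbounded system Hamiltonian and bounded, norm-summable coupling operators. His weak-coupling scaling contains no scattering term of the same order as the free field energy.

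Several of these papers allow more general reservoirs. We keep the linear dispersion of [BGGN].

### 1.3 New results

Let $Y=P+a^*(g)Ea(g)$, and let $\mathcal N$ be the orthogonal complement of $Y(\mathcal C\cap\mathcal H_2)$ in $\mathcal H_2$. For bounded $E$, this is the kernel of $Y$ in $\mathcal H_2$: the space of zero-energy two-boson bound states.

For $\xi=(\xi_{lj})\in\mathcal D\otimes\mathfrak k\otimes\mathfrak k$ define
$$\Sigma\xi=i\,a_m^*(g)\,a_l^*(\nu)\,E_{mj}(\xi_{lj}-\xi_{jl})\,\Omega\in\mathcal H_2 .$$
Put $L_z=L+(S-1)|z\rangle$ and
$$\sigma(z,u)=\Sigma\big((L_{z,l}L_{z,j}u)_{lj}\big).$$
Thus $\sigma$ is linear in the commutators $[L_{z,l},L_{z,j}]$. The non-resonance condition is
$$\sigma(z,u)\perp\mathcal N\qquad\text{for all }z\in\mathfrak k,\ u\in\mathcal D.\tag{NR}$$

**Theorem 1 (convergence).** Assume (NR), and either (B) or (U). For each $t\ge0$, equation (2) has exactly one weakly continuous solution $(V(t,s))_{0\le s\le t}$ consisting of contractions. Moreover $U_k(t)\to U(t)$ weakly, locally uniformly in $t\ge0$. The strong convergence
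$$\lim_{k\to\infty}\sup_{0\le t\le T}\|(U_k(t)-U(t))\Phi\|=0\qquad(\Phi\in\mathcal H,\ T<\infty)\tag{3}$$
always holds under (B). Under (U), it holds if and only if the minimal quantum dynamical semigroup with form generator $X\mapsto K^\dagger X+XK+L_j^\dagger XL_j$ is conservative.

**Theorem 2 (checking the condition).** Condition (NR) holds in each of the following cases.

(a) There is one channel.

(b) The entries of $L$ and $S$ commute with one another.

(c) $E$ is bounded and $\|E\|\int_0^\infty|\rho|<1$. For $g\ge0$ this means $\|E\|<2$.

(d) $E=E_0+\mu$, where $E_0$ is any bounded self-adjoint operator and $\mu\in\mathbb R$ lies outside a countable set depending only on $E_0$ and $g$.

**Theorem 3 (sharpness).**

(a) Let $g$ have compact support and let $E$ be bounded. The following are equivalent.

1. $\operatorname{Ran}\Sigma\perp\mathcal N$.
2. For every separable $\mathfrak h'$, (3) holds for the system $\mathfrak h\otimes\mathfrak h'$, with scattering coefficient $E\otimes1$ and all bounded $B,C$.
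3. The same holds for $\mathfrak h'=\mathbb C^3$.

(b) There are $0\le g\in C_c^\infty(\mathbb R)$ and $\lambda>0$ with the following property. Take $\mathfrak h=\mathbb C^3$, $\mathfrak k=\mathbb C^2$ and
$$E=1\otimes\operatorname{diag}(\lambda,-\lambda),\qquad B_1=|1\rangle\langle2|,\qquad B_2=|0\rangle\langle1|,\qquad C=0.\tag{4}$$
Then no subsequence of $U_k$ converges, even weakly, to any strongly continuous unitary group.

(c) For (4) with $g=1_{[0,1]}$ and $\lambda=2\pi$, the survival probability of $|2\rangle\Omega$ converges to a function of $t$ that is not an exponential. Equation (1) would predict an exponential.

**Theorem 4 (optimal rate).** Assume (B) and $\dim\mathfrak k=1$. For $f\in\mathcal T$ and $T<\infty$ there is $c$ such that
$$\sup_{0\le t\le T}\|(U_k(t)-U(t))\,u\,e(f)\|\le c\,k^{-1/2}\|u\|\qquad(u\in\mathfrak h,\ k\ge1).$$
For every $g$, the order $k^{-1/2}$ cannot be improved.

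Theorems 1 and 2(a) contain the main theorem of [BGGN], without positivity, smoothness or compact support of $g$.

**Method and credit.** The proof of Theorem 1 uses correctors in the manner of Kurtz [Ku], as does [BvHS]. Here the corrector equations need not have square-integrable solutions, so we solve them modulo outgoing waves. Those waves produce the noise terms, and the remaining error is $\sigma$. The compactness and uniqueness step follows ideas of Mohari [Mo] and Fagnola [Fa]. The proof of Theorem 4 uses the second-quantized smoothing of [BGGN].

## 2. Self-adjointness and causality

Let $\mathcal G=\bigcap_{b>1}\operatorname{Dom}(b^N)$ and $\mathcal E=\{\Phi\in\operatorname{Dom}P:\ \Phi,P\Phi\in\mathcal G\}$.

**Lemma 5.** Assume (B). Then $H_k$ is essentially self-adjoint on $\mathcal C$, and also on the span of the vectors $u\,e(f)$ with $f\in\mathcal T$. The group $U_k$ preserves $\mathcal E$, and its orbits in $\mathcal E$ are $C^1$ in every norm $\|b^N\cdot\|$. For $\Phi\in\mathcal E$,
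$$\|(N+1)^{1/2}U_k(t)\Phi\|\le\|(N+1)^{1/2}\Phi\|+|t|\sqrt k\,\|g\|_2\|B\|\|\Phi\|.\tag{5}$$

*Proof.* Fix $k$ and write $H_k=Y_k+Q$, where $Y_k=P+a^*(g^{(k)})Ea(g^{(k)})$. On each $\mathcal H_m$, the operator $Y_k$ is a bounded perturbation of $P$. Hence every dense $\Theta$-invariant subspace of $\operatorname{Dom}P\cap\mathcal H_m$ is a core for it. The operator $Q$ changes $N$ by at most one and has norm $O(\sqrt{m+1})$ on $\mathcal H_m$.

Suppose $(H_k|_{\mathcal C})^*\Psi=\pm i\Psi$. Testing in each sector gives $\Psi_m\in\operatorname{Dom}P$. Pair with the truncation $\Psi_{\le n}$ and take imaginary parts:
$$\|\Psi_{\le n}\|^2\le c\sqrt{n+1}\,\|\Psi_n\|\|\Psi_{n+1}\|.$$
Since $\sum(n+1)^{-1/2}=\infty$ and $\sum\|\Psi_n\|\|\Psi_{n+1}\|<\infty$, we get $\Psi=0$. This is Carleman's argument.

The map $\lambda\mapsto u\,e(\lambda f)$ is entire in the graph norm. So the graph closure of the exponential domain contains every $u\otimes f^{\otimes m}$. These vectors span a core in each sector, which proves the second assertion.

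Consider the Dyson series in $Q$ relative to $Y_k$. Its $n$th term maps $\mathcal H_m$ into $\{N\le m+n\}$, with norm at most
$$\frac{(c|t|)^n}{n!}\sqrt{\frac{(m+n)!}{m!}}\le\frac{(c|t|)^n2^{(m+n)/2}}{\sqrt{n!}} .$$
It therefore converges on $\mathcal G$ in every norm $\|b^N\cdot\|$, locally uniformly in $t$. Its sum is $U_k(t)$. Indeed, the same bounds hold for number truncations of $Q$, whose groups converge strongly to $U_k$ by essential self-adjointness. Since $\mathcal E=\{\Phi\in\operatorname{Dom}H_k:\Phi,H_k\Phi\in\mathcal G\}$, the invariance and differentiability follow.

Finally, along an orbit $\Psi(t)$,
$$\Big|\frac d{dt}\langle\Psi,N\Psi\rangle\Big|\le2\|B\|\|g^{(k)}\|_2\|\Psi\|\|N^{1/2}\Psi\|.$$
This gives (5). ∎

Lemma 5 settles the domain problem of [BGGN]. Their stronger conjecture, that the exponential domain consists of analytic vectors, is false. For $E=B=C=0$ it would make every $f\in C_c^\infty$ an analytic vector for $i\partial$, hence a real-analytic function.

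For $z\in\mathfrak k$, let $H_k^z$ be $H_k$ with $B$ and $C$ replaced by
$$B_z=B+E|z\rangle,\qquad C_z=C+\langle z|B+B^\dagger|z\rangle+\langle z|E|z\rangle .$$
Put $K_z=-iC_z-i\kappa B_z^\dagger L_z$. Since $S-1=-iM^{-1}E$, substitution gives
$$L_z+i\kappa EL_z+iB_z=0,\qquad K_z+\langle y-z|L_z=G(y,z).\tag{6}$$

For $f\in\mathcal T$ put $z_k(r)=\langle g^{(k)},f_r\rangle$. Then $\|z_k-f\|_\infty=O(1/k)$, and $z_k'$ is uniformly bounded.

For $\Phi\in\mathcal C$, number truncation shows that $W(f_r)\Phi\in\operatorname{Dom}H_k$. We have $W(f_r)=\Theta_rW(f)\Theta_{-r}$ and $W(f)^*a(\phi)W(f)=a(\phi)+\langle\phi,f\rangle$. Hence, under (B) or (U),
$$\frac d{dr}\,U_k(-r)W(f_r)\Phi=i\,U_k(-r)W(f_r)H_k^{z_k(r)}\Phi .\tag{7}$$

**Lemma 6 (causality).** For $\phi\in L^2(\mathbb R)$ put $\Delta=a(\phi)U_k(-\tau)-U_k(-\tau)a(\phi_\tau)$.

(a) Under (B), for $\Phi\in\mathcal E$ and $|\tau|\le T$,
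$$\|\Delta\Phi\|\le c_T\,k\,\|(N+1)^{1/2}\Phi\|\,\Big|\int_0^\tau|\langle\phi_s,g^{(k)}\rangle|\,ds\Big| .$$

(b) Under (U), if $\tau\ge0$ and $\phi$ is supported to the left of $\operatorname{supp}g^{(k)}$, then $\Delta=0$ on $\operatorname{Dom}N^{1/2}$.

*Proof.* (a) For $\phi\in C_c^\infty$, Lemma 5 justifies
$$\frac d{ds}U_k(-s)a(\phi_s)U_k(s-\tau)\Phi=-i\langle\phi_s,g^{(k)}\rangle\,U_k(-s)\big(Ea(g^{(k)})+B\big)U_k(s-\tau)\Phi .$$
Integrate, use (5), and extend to $\phi\in L^2$ by continuity.

(b) Let $f\in\mathcal T$ be supported to the left of $\operatorname{supp}g^{(k)}$. Then $z_k(r)=0$ for $r\ge0$. With $Z(r)=U_k(-r)W(f_r)$, equation (7) gives
$$Z(\tau)\Phi-Z(0)\Phi=i\int_0^\tau Z(r)H_k\Phi\,dr .$$
This extends from the core $\mathcal C$ to $\operatorname{Dom}H_k$. So $Z(r)U_k(r)$ is constant, that is,
$$U_k(-\tau)W(f_\tau)U_k(\tau)=W(f).$$
By continuity this holds for all square-integrable $f$ with such support. Passing to the generators of the Weyl groups proves the claim. ∎

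Let $D_k$ be the second quantization of the unitary dilation $\phi\mapsto\sqrt k\,\phi(k\,\cdot)$. With $A_z=a^*(g)B_z$,
$$D_k^*H_k^zD_k=kY+\sqrt k\,(A_z+A_z^\dagger)+C_z .\tag{8}$$

**Lemma 7 (averaging).** If $f\in\mathcal T$ and $\eta:[0,t]\to\mathcal H_2\ominus\mathcal N$ is continuous, then
$$\sup_{0\le s\le t}\Big\|\int_s^tU_k(-r)W(f_r)D_k\eta(r)\,dr\Big\|\to0 .$$

*Proof.* Approximate $\eta$ uniformly by step functions with values in $Y(\mathcal C\cap\mathcal H_2)$. It suffices to treat a constant $\eta=Y\psi$ on a subinterval. By (8),
$$D_kY\psi=k^{-1}H_k^{z_k(r)}D_k\psi+O(k^{-1/2}).$$
By (7), the first term contributes $O(1/k)$ to the integral. ∎

## 3. Proof of Theorem 1

### Step 1. Correctors

Fix $u\in\mathcal D$, $z\in\mathfrak k$ and $R\geq1$. Write $\ell=L_z$ and $b_j(s)=a_j^*(g_s)$. Define
$$u_0=u\,\Omega,\qquad u_1=\int_0^Rb_j(s)\ell_ju_0\,ds,\qquad u_2=\iint_{0<s<s'<R}b_j(s)b_l(s')\ell_j\ell_lu_0\,ds\,ds',$$
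$$\tilde u_l=\int_0^Rb_j(s)\ell_j\ell_lu_0\,ds .$$
Each of these is the symmetrization of a scalar function tensored with a vector independent of $R$. The map $\phi\mapsto\int\phi(s)g_s\,ds$ has norm at most $\|g\|_1$ on $L^2$. Therefore
$$\|u_1\|+\|\tilde u\|=O(\sqrt R),\qquad\|u_2\|=O(R).$$
The same bounds hold after applying a coefficient operator or differentiating in $z$, uniformly for bounded $z$. Under (U), this is because all system vectors involved are polynomials in $z,\bar z$ with coefficients in $\mathcal D$.

Since $i[P,b_j(s)]=-\partial_sb_j(s)$,
$$iPu_1=b_j(0)\ell_ju_0-b_j(R)\ell_ju_0,\qquad iPu_2=b_j(0)\ell_ju_1-b_j(R)\tilde u_j .$$
In the second identity the boundary terms on $s=s'$ cancel. Both identities are direct for smooth $g$ and extend to $g\in L^2$ because $P$ is closed. Applied to the scalar factors, the same argument gives $u_1,u_2\in\mathcal C$.

Put $\kappa_R=\kappa-q(R)$ and $\nu_R=\int_0^R(q(s)-q(R))g_s\,ds$. From $[a_j(g),b_l(s)]=\delta_{jl}\rho(s)$ we get $a_j(g)u_1=\kappa_R\ell_ju_0$ and
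$$\begin{aligned}a_j(g)u_2&=\int_0^Rb_l(s)\Big[\Big(\int_0^s\rho\Big)\ell_j\ell_l+\Big(\int_s^R\rho\Big)\ell_l\ell_j\Big]u_0\,ds\\&=\kappa_R\ell_ju_1+a_l^*(\nu_R)[\ell_l,\ell_j]u_0 .\end{aligned}$$
Combining these with the first identity in (6) gives
$$\begin{aligned}iYu_1+iA_zu_0&=-b_j(R)\ell_ju_0-iq(R)\,a^*(g)E\ell\,u_0,\\ iYu_2+iA_zu_1&=-b_j(R)\tilde u_j-iq(R)\,a^*(g)E\ell\,u_1+\sigma_R .\end{aligned}\tag{9}$$
Here $\sigma_R$ is $\sigma(z,u)$ with $\nu$ replaced by $\nu_R$. It tends to $\sigma(z,u)$, because
$$\|\nu_R-\nu\|_2\le\|g\|_2\Big(R|q(R)|+\int_R^\infty|q|\Big)\to0 .$$

Choose $R=R_k\to\infty$ with
$$R_k/\sqrt k\to0,\qquad k\int_{R_k}^\infty|\rho|\to0.\tag{10}$$
This is possible because the second moment of $\rho$ gives $k\int_{\delta\sqrt k}^\infty|\rho|\to0$ for every $\delta>0$. Set
$$\Phi_k(z)=D_k(u_0+k^{-1/2}u_1+k^{-1}u_2),\qquad w_k(x)=kg(kx+R_k).$$
Then $\Phi_k(z)=u_0+o(1)$, and its derivative in $z$ is $o(1)$. By (8), (9) and (10),
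$$iH_k^z\Phi_k(z)=-K_zu_0-a^*(w_k)X_k+D_k\sigma(z,u)+o(1),\tag{11}$$
where
$$X_k=L_zu_0+k^{-1/2}D_k\tilde u=L_zu_0+o(1).$$
All errors are in norm and uniform for bounded $z$.

### Step 2. The approximate backward equation

Fix $t$, $v\in\mathfrak h$ and $f,h\in\mathcal T$. Put
$$\Psi=v\,e(h),\qquad\Psi_k(r)=U_k(r-t)\Theta_t\Psi,\qquad V_k(t,r)=\Theta_{-t}U_k(t-r)\Theta_r .$$
We have $\int_0^\infty|\langle(w_k)_s,g^{(k)}\rangle|\,ds=\int_{R_k}^\infty|\rho|$. Under (U), $w_k$ is eventually supported to the left of $\operatorname{supp}g^{(k)}$. So in both cases Lemma 6 and (10) give
$$a(w_k)\Psi_k(r)=\Psi_k(r)\otimes\langle w_k,h_r\rangle+o(1),$$
uniformly for $0\le r\le t$.

Since $R_k/k\to0$, we have $\langle w_k,h_r\rangle\to h(r)$ and $\langle w_k,f_r\rangle\to f(r)$ uniformly. Moving $a^*(w_k)$ through the Weyl operator therefore yields
$$\langle\Psi_k(r),W(f_r)a^*(w_k)X_k\rangle=\big\langle\Psi_k(r),\,W(f_r)\,\langle h(r)-f(r)|L_z\,u_0\big\rangle+o(1).$$

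Now differentiate $\langle\Psi_k(r),W(f_r)\Phi_k(z_k(r))\rangle$ using (7). Insert (11), use the second identity in (6), and integrate over $[s,t]$. We obtain
$$\begin{aligned}\langle\Psi,(V_k(t,s)-1)W(f)u_0\rangle={}&\int_s^t\langle\Psi,V_k(t,r)W(f)\,G(h(r),f(r))u_0\rangle\,dr\\&-\int_s^t\langle\Psi_k(r),W(f_r)D_k\sigma(f(r),u)\rangle\,dr+o(1),\end{aligned}\tag{12}$$
uniformly in $s\in[0,t]$. So far (NR) has not been used. Under (NR), the last integral is $o(1)$ by Lemma 7.

### Step 3. Compactness and uniqueness

By (12), these matrix elements of $V_k(t,s)$ are uniformly Lipschitz in $s$, up to a uniform $o(1)$. The $V_k$ are unitary and $\mathcal H$ is separable. By Arzelà–Ascoli and a diagonal argument, every sequence $k\to\infty$ has a subsequence along which $V_k(t,s)$ converges weakly, uniformly in $s$. The limit is a weakly continuous family of contractions satisfying (2).

Let $X(s)$ be the difference of two such solutions. For real $\lambda$ expand
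$$\langle v\,e(\lambda h),X(s)\,u\,e(\lambda f)\rangle=\sum_{n\ge0}\lambda^n\langle x_n(s),u\rangle .$$
Each $x_n:[0,t]\to\mathfrak h$ is bounded and weakly continuous. Suppose $x_j=0$ for all $j<n$. The polynomial $\lambda\mapsto G(\lambda y,\lambda z)$ has constant term $K$, so (2) gives
$$\langle x_n(s),u\rangle=\int_s^t\langle x_n(r),Ku\rangle\,dr .$$
This extends to $u\in\operatorname{Dom}\overline K$. For such $u$, the function $r\mapsto\langle x_n(r),e^{(r-s)\overline K}u\rangle$ has derivative zero on $[s,t]$ and vanishes at $t$. Thus $x_n(s)=0$. By induction, $X=0$.

Hence $V_k(t,s)\to V(t,s)$ weakly, uniformly in $s$. Since $U_k(t-s)=\Theta_tV_k(t,s)\Theta_{-s}$, it follows that $U_k\to U$ weakly and locally uniformly, and that $U$ is weakly continuous.

### Step 4. Strong convergence

If (3) holds, every $U(t)$ is an isometry. Conversely, suppose every $U(t)$ is an isometry. Then $t\mapsto U(t)\Phi$ is norm continuous, so its range on $[0,T]$ is compact. Therefore
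$$\|(U_k(t)-U(t))\Phi\|^2=2\operatorname{Re}\langle U(t)\Phi,(U(t)-U_k(t))\Phi\rangle\to0$$
uniformly on $[0,T]$. Under (B), uniqueness identifies $V$ with the unitary solution of (1), so (3) holds.

Under (U) we use the following theorem of Fagnola [Fa]; see also [LW, §1].

> Suppose $S$ is unitary, $K+K^\dagger=-L^\dagger L$ on $\mathcal D$, and $\overline K$ generates a contraction semigroup. Then the version of (1) with the coefficients to the right of the process has a weakly continuous contraction solution $\tilde V$ on $\mathcal D$. This solution is isometric if and only if the minimal quantum dynamical semigroup is conservative.

Let $J_t$ be the second quantization of $f\mapsto f(t-\cdot)$. A change of variables shows that $J_t\tilde V_{t-s}J_t$ solves (2). By uniqueness it equals $V(t,s)$, which completes the proof. ∎

**Example: both alternatives occur under (U).** Take one channel, $g$ of compact support, $\mathfrak h=\ell^2(\mathbb N_0)$, and $\mathcal D$ the finite sequences. Let $B|n\rangle=\sqrt{\lambda_n}\,|n+1\rangle$ with $\lambda_n>0$. Let $E=\operatorname{diag}(\epsilon_n)$ and $C$ be arbitrary real diagonal operators.

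The Hamiltonian conserves $N-n$. Carleman's argument in each sector proves essential self-adjointness if $\sum((n+1)\lambda_n)^{-1/2}=\infty$. Since $K$ is diagonal, (U) then holds.

On diagonal operators the minimal semigroup is the pure birth process with rates $\lambda_n|1+i\kappa\epsilon_{n+1}|^{-2}$. So the convergence is strong exactly when
$$\sum_n|1+i\kappa\epsilon_{n+1}|^2/\lambda_n=\infty .$$
For the amplifier $\lambda_n=n+1$ it is always strong. For $E=0$ and $\lambda_n=(n+2)\log^2(n+2)$ it is weak but not strong.

## 4. Proof of Theorem 2

In cases (a) and (b) the commutators vanish, so $\sigma=0$.

**(c)** Let $\psi\in\mathcal N$. For $r\ge0$, let $n(r)$ be the norm of $(a_j(g)a_l(g_r)\psi)_{jl}$ in $\mathfrak h\otimes\mathfrak k\otimes\mathfrak k$. This function is bounded and continuous. Since $P\psi=-a^*(g)Ea(g)\psi$,
$$\frac d{ds}a_j(g_s)a_l(g_{s+r})\psi=-i\overline{\rho(s)}E_{jm}a_m(g)a_l(g_{s+r})\psi-i\overline{\rho(s+r)}E_{lm}a_m(g)a_j(g_s)\psi .$$
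The differentiated vector tends to zero as $s\to\infty$, because $\psi$ is square integrable. Hence
$$n(r)\le\|E\|\int_0^\infty\big(|\rho(s)|\,n(s+r)+|\rho(s+r)|\,n(s)\big)\,ds.\tag{13}$$

Put $\vartheta=\|E\|\int_0^\infty|\rho|<1$. Integrating (13) over $[0,X]$ gives
$$(1-\vartheta)\int_0^Xn\le2\|E\|\,\|n\|_\infty\int_0^\infty s|\rho(s)|\,ds .$$
So $n$ is integrable. Integrating (13) over $[0,\infty)$ now gives
$$\int_0^\infty n\le\|E\|\int_0^\infty n(x)\Big(\int_0^x|\rho|+\int_x^\infty|\rho|\Big)dx=\vartheta\int_0^\infty n .$$
Thus $n=0$. It follows that $a_j(g)a_l(\nu)\psi=0$ for all $j,l$, so $\psi\perp\operatorname{Ran}\Sigma$.

**(d)** Let $\psi_\mu\neq0$ belong to the space $\mathcal N$ for $E_0+\mu$. Then $a(g)\psi_\mu\ne0$, because $P$ has no eigenvectors in $\mathcal H_2$. For two such values $\mu,\mu'$, the eigenvalue equations give
$$(\mu-\mu')\langle a(g)\psi_\mu,a(g)\psi_{\mu'}\rangle=0 .$$
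By separability, $\mathcal N\neq0$ for only countably many $\mu$. ∎

## 5. Proof of Theorem 3

In this section (B) holds, $\operatorname{supp}g\subset[-d,d]$, and $A=a^*(g)B$.

**Lemma 8.** Let $\psi\in\mathcal N$.

(i) There is $\psi_1\in\mathcal H_1\cap\operatorname{Dom}P$, supported in $[-d,\infty)$, such that $\omega:=Y\psi_1+A^\dagger\psi$ is supported in $[d,\infty)$.

(ii) For any such $\psi_1$ and any $u_0=u\,\Omega$, we have $\langle\psi,\sigma(0,u)\rangle=i\langle\psi_1,Au_0\rangle$.

(iii) Suppose this number is nonzero, $A\psi=0$ and $C=0$. Then for every $T>0$, no subsequence of $U_k(t)u_0$ converges in norm, pointwise on $[0,T]$, to a continuous function.

*Proof.* First, $\psi$ is supported in $[-d,d]^2$. To see this, apply Lemma 6(a) with $k=1$ and $B=C=0$, so that the group fixes $\psi$. If $\phi$ is supported in $(-\infty,-d]$, then
$$\|a(\phi)\psi\|=\|a(\phi_\tau)\psi\|\to0\qquad(\tau\to+\infty).$$
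If $\phi$ is supported in $[d,\infty)$, let $\tau\to-\infty$ instead.

(i) The function $\eta=-A^\dagger\psi$ is supported in $[-d,d]$. For $\zeta\in\mathfrak h\otimes\mathfrak k$ put
$$\chi(x)=-i\int_{-\infty}^x\big(\eta(y)-g(y)E\zeta\big)\,dy .$$
Then $\int\bar g\chi=\zeta_0+i\bar\kappa E\zeta$, where $\zeta_0$ does not depend on $\zeta$. Choose $\zeta=(1-i\bar\kappa E)^{-1}\zeta_0$. Then $\int\bar g\chi=\zeta$, so $i\chi'+gE\int\bar g\chi=\eta$. Obtain $\psi_1$ by multiplying $\chi$ by a smooth function equal to $1$ on $(-\infty,d]$ and to $0$ on $[d+1,\infty)$.

(ii) Use (9) with $z=0$ and $R>2d$. Then $q(R)=0$ and $\sigma_R=\sigma(0,u)$. The terms containing $b_j(R)$ are orthogonal to $\psi$ and $\psi_1$ by their supports. Also $\omega\perp u_1$, since $u_1$ is supported in $(-\infty,d]$. Therefore
$$\langle\psi,\sigma(0,u)\rangle=i\langle A^\dagger\psi,u_1\rangle=-i\langle\psi_1,Yu_1\rangle=i\langle\psi_1,Au_0\rangle .$$

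(iii) Put $\Xi_k=D_k(\psi+k^{-1/2}\psi_1)$. By (8),
$$H_k\Xi_k=\sqrt k\,D_k\omega+A^\dagger\psi_1+D_kA\psi_1 .\tag{14}$$
By Lemma 6(a), $a(\phi)U_k(s)u_0=0$ when $s\ge0$ and $\phi$ is supported in $[d/k,\infty)$. So $U_k(s)u_0\perp D_k\omega$. Since $\Xi_k\perp u_0$, we get
$$\langle\Xi_k,U_k(t)u_0\rangle=-i\int_0^t\langle A^\dagger\psi_1+D_kA\psi_1,\,U_k(s)u_0\rangle\,ds .$$

The dilations $D_k$ tend weakly to zero on $\mathcal H_1\oplus\mathcal H_2$. Suppose $U_k(s)u_0\to\Psi(s)$ in norm along a subsequence. Dominated convergence gives $\int_0^t\langle A^\dagger\psi_1,\Psi(s)\rangle\,ds=0$ for all $t\le T$. If $\Psi$ is continuous, this forces $\langle\psi_1,Au_0\rangle=0$, a contradiction. ∎

**Proof of (a).** Adding $\mathfrak h'$ replaces $\mathcal N$ by $\mathcal N\otimes\mathfrak h'$ and $\Sigma$ by $\Sigma\otimes1$. So 1 implies 2 by Theorem 1. Clearly 2 implies 3.

Suppose 1 fails. Then $\langle\psi,\Sigma(u\otimes e_l\otimes e_j)\rangle\ne0$ for some $\psi\in\mathcal N$, some $u\in\mathfrak h$, and some fixed indices $l\ne j$. On $\mathfrak h\otimes\mathbb C^3$ put
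$$L_j=1\otimes|1\rangle\langle2|,\qquad L_l=1\otimes|0\rangle\langle1|,$$
and let the other components of $L$ vanish. Take $B=iML$ and $C=0$. Then
$$\sigma(0,u\otimes|2\rangle)=\Sigma(u\otimes e_l\otimes e_j)\otimes|0\rangle,\qquad A(\psi\otimes|0\rangle)=0 .$$
By Lemma 8(iii), statement 3 fails.

**Proof of (b).** Let $g^0=1_{[0,1]}$ and $\beta^0(x)=(1-e^{-2\pi ix})1_{[0,1]}(x)$. Then $\beta^0\in H^1(\mathbb R)$,
$$(i\partial-2\pi)\beta^0=-2\pi g^0,\qquad\langle g^0,\beta^0\rangle=1 .$$
Convolve both functions with a narrow nonnegative mollifier to obtain $g,\beta\in C_c^\infty$. The differential equation is preserved. Since $i\partial$ is symmetric, it shows that $\gamma=\langle g,\beta\rangle$ is real. Also $\gamma$ is close to $1$.

Put $\lambda=2\pi/\gamma$ and $h_\pm=i\partial\pm\lambda|g\rangle\langle g|$. Then
$$h_+\beta=2\pi\beta,\qquad h_-\bar\beta=-2\pi\bar\beta .$$
For the coefficients (4), define
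$$u_0=|2\rangle\Omega,\qquad\psi=|0\rangle\,a_1^*(\beta)a_2^*(\bar\beta)\Omega,\qquad\psi_1=-\frac\gamma{2\pi}|1\rangle\,a_1^*(\beta)\Omega .$$
Direct calculation gives
$$Y\psi=0,\qquad A\psi=0,\qquad Y\psi_1+A^\dagger\psi=0,\qquad A^\dagger\psi_1=-\frac{\gamma^2}{2\pi}u_0\neq0 .$$
So Lemma 8(iii) applies. Weak convergence of unitaries to a unitary is strong convergence, which proves (b).

**Proof of (c).** Use the same vectors without mollification. Then $\gamma=1$, $\kappa=1/2$, $\|\beta\|^2=2$ and $\|\psi\|=2$.

We first determine $\mathcal N$. Let $b\neq 0$ be an eigenfunction of $h_+$ with eigenvalue $\mu$. It vanishes outside $(0,1)$, and on $(0,1)$ it solves $ib'+2\pi m=\mu b$, where $m=\int b$. The boundary conditions force $m\ne0$ and $\mu\ne0$. Thus
$$b(x)=\frac{2\pi m}\mu(1-e^{-i\mu x}),\qquad\mu\in2\pi\mathbb Z .$$
Integrating gives $\mu=2\pi$. So $h_+$ has the single simple eigenvalue $2\pi$. By conjugation, $h_-$ has the single simple eigenvalue $-2\pi$. The point spectral subspace of a tensor sum is spanned by products of eigenvectors. Hence
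$$\mathcal N=\mathbb C^3\otimes a_1^*(\beta)a_2^*(\bar\beta)\Omega .$$

Put $\alpha=1/(4\pi)$. The vectors $\sigma(0,|2\rangle)$ and $A\psi_1$ both have system part $|0\rangle$. By Lemma 8(ii), the first has projection $-i\alpha\psi/2$ onto $\mathcal N$. Since $\langle A^\dagger\psi,\psi_1\rangle=-4\alpha$, the second has projection $-\alpha\psi$. By Lemma 7, the orthogonal parts disappear from time integrals.

Let $x_k(t)=\langle u_0,U_k(t)u_0\rangle$ and $y_k(t)=\frac12\langle u_0,U_k(t)D_k\psi\rangle$. Equation (12) with $f=h=0$, and equation (14) with $\omega=0$, give
$$x_k(t)=1+\int_0^t\Big(-\frac{x_k}{2(1+i\pi)}+i\alpha y_k\Big)ds+o(1),\qquad y_k(t)=i\alpha\int_0^t(x_k+y_k)\,ds+o(1),$$
locally uniformly in $t$. By Gronwall's lemma, $(x_k,y_k)$ converges to the solution $(x,y)$ of this linear system without the error terms. Differentiating that system gives
$$(\log|x|^2)''(0)=-2\alpha^2\ne0 .$$
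So $|x|^2$ is not an exponential. Equation (1) would give $x(t)=e^{-t/(2+2\pi i)}$. ∎

## 6. Proof of Theorem 4

Let $\|u\|=1$ and $u_0=u\,\Omega$. Constants depend only on $T$, $f$, $g$ and the norms of the coefficients.

**Kernels.** For a Lipschitz function $z:[0,T]\to\mathbb C$, put $\ell(t)=L_{z(t)}$, and let $Q(t,s)$ be the propagator generated by $K_{z(t)}$. For $\mathbf s=\{s_1<\dots<s_m\}\subset[0,t]$ define
$$F_t^z(\mathbf s)=Q(t,s_m)\ell(s_m)Q(s_m,s_{m-1})\cdots\ell(s_1)Q(s_1,0)u .$$
Set $F_t^z(\mathbf s)=0$ if $\mathbf s\not\subset[0,t]$. This kernel defines a vector of $\mathcal H$ with squared norm $\sum_m\int\|F_t^z(\mathbf s)\|^2d\mathbf s$.

We use only $z=f$ and $z=z_k$, which are uniformly bounded and uniformly Lipschitz. The simplex has volume at most $T^m/m!$. So a kernel bound $c^{m+1}\varepsilon$ implies a bound $O(\varepsilon)$ in every norm $\|b^N\cdot\|$.

By (6), $G(h(r),f(r))=K_{f(r)}+\overline{(h(r)-f(r))}L_{f(r)}$. Expand its propagator in the second term and compare matrix elements against $v\,e(h)$. This gives
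$$U(t)W(f)u_0=W(f_t)\Theta_tF_t^f .\tag{15}$$

**An approximate solution.** Let $\Gamma_k$ be the second quantization of convolution with $g^{(k)}$. Its norm on $\mathcal H_m$ is at most $\|g\|_1^m$. Take $z=z_k$ and put
$$F_t=F_t^{z_k},\qquad X(t)=\Gamma_kF_t,\qquad\mathsf a_t=a(g^{(k)}(\cdot-t)).$$
Termwise differentiation gives $X(0)=u_0$ and $X'=(K_z+\ell(t)\mathsf a_t^*)X$. The commutation relations give
$$\mathsf a_tX=\kappa\ell(t)X+\Gamma_k\delta_t,$$
where
$$\delta_t(\mathbf s)=\int_0^tk\rho(k(t-s))\big[F_t(\mathbf s\cup\{s\})-\ell(t)F_t(\mathbf s)\big]ds-q(kt)\ell(t)F_t(\mathbf s).$$

The bracket has norm at most $c^{m+1}(t-s)$. To see this, in both products replace every $\ell(r)$ with $r\ge s$ by $\ell(t)$, and every piece of propagator within $[s,t]$ by $1$. Each replacement costs at most $c^{m+1}(t-s)$. Because there is one channel, the resulting products coincide. Therefore
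$$\|\delta_t(\mathbf s)\|\le c^{m+1}\big(k^{-1}+|q(kt)|\big).$$

Let $\Upsilon(t)=E\mathsf a_t^*\mathsf a_t+B_z\mathsf a_t^*+B_z^\dagger\mathsf a_t+C_z$. By (6) and the definition of $K_z$,
$$X'+i\Upsilon X=i(E\mathsf a_t^*+B_z^\dagger)\Gamma_k\delta_t .$$
Its norm is at most $c\sqrt k\,(k^{-1}+|q(kt)|)$. Since $q\in L^1(0,\infty)$, its integral over $[0,T]$ is $O(k^{-1/2})$.

By (7), the unitaries $Z(t)=U_k(-t)W(f_t)\Theta_t$ satisfy $Z'=iZ\Upsilon$ on $\mathcal C$. In integrated form this extends to $\operatorname{Dom}N$. Differentiating $Z(t)X(t)$ thus gives
$$\|U_k(t)W(f)u_0-W(f_t)\Theta_tX(t)\|\le ck^{-1/2}.\tag{16}$$

**Removing the smoothing.** Since $\|z_k-f\|_\infty=O(1/k)$, we have $\|\Gamma_k(F_t^{z_k}-F_t^f)\|=O(1/k)$.

On $[0,t]^m$, the symmetric extension of $F_t^f$ is bounded by $c^{m+1}$ and is Lipschitz in each variable with constant $c^{m+1}$. It is continuous across the diagonals because there is one channel. It vanishes outside the cube. Hence translation by $x$ in one variable changes it by at most $c^{m+1}|x|^{1/2}$ in $L^2(\mathbb R^m)$.

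Apply the $m$ convolutions one at a time and use $\int g^{(k)}=1$. This gives
$$\|(\Gamma_k-1)F_t^f\|\le\sum_{m\geq1}\frac{m\,\|g\|_1^{m-1}c^{m+1}}{\sqrt{m!}}\int|g^{(k)}(x)||x|^{1/2}dx=O(k^{-1/2}).$$
Together with (15) and (16), this proves the upper bound.

**Optimality.** Take $\mathfrak h=\mathbb C$, $E=C=0$, $B=i$, and fix $t>0$. Up to phases, $\Theta_{-t}U_k(t)\Omega$ and $\Theta_{-t}U(t)\Omega$ are the coherent vectors with amplitudes $g^{(k)}*1_{[0,t]}$ and $1_{[0,t]}$. Their squared distance is at least $2-2e^{-d_k^2/2}$, where $d_k=\|g^{(k)}*1_{[0,t]}-1_{[0,t]}\|_2$. Rescaling near the origin gives
$$\liminf_{k\to\infty}k\,d_k^2\ge\int_{-1}^1\Big|\int_{-\infty}^xg(y)\,dy-1_{(0,\infty)}(x)\Big|^2dx .$$
The right side is positive, because the primitive of $g$ is continuous. ∎
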